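\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm, enumerate, booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\uord}{\mathbf{u}}
\newcommand{\vord}{\mathbf{v}}
\newcommand{\word}{\mathbf{w}}
\newcommand{\gord}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
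\newcommand{\plac}{\mathsf{plac}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Check}{\textup{\textsc{Check-Id}}}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}

\title[Checking identities in plactic monoids]{The complexity of checking identities in plactic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of the identity checking problem for plactic monoids. In every fixed rank $n\geq 2$ the problem is $\mathsf{P}$-complete. When the rank is part of the input, it is $\mathsf{coNP}$-complete, even for identities in two variables, and with the rank as a parameter it is $\mathsf{coW[P]}$-complete. The same results hold for upper triangular tropical matrices, so identity checking in the bicyclic monoid is $\mathsf{P}$-complete. The lower bounds come from identities of polynomial length that hold in the plactic monoids up to an exactly prescribed rank, such as the transversal number of a hypergraph or the halfspace depth of a point.
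\end{abstract}

\maketitle

\section{Introduction} \label{section:introduction}

The plactic monoid $\plac_n$ of Lascoux and Sch\"utzenberger \cite{LS} consists of the Young tableaux with entries in $\{1,\dots,n\}$, multiplied by Schensted insertion. Kubat and Okni\'nski \cite{KO} found a non-trivial identity in rank $3$ and conjectured that there is one in each finite rank. Johnson and Kambites \cite{JK} proved this by placing the variety of $\plac_n$ between the varieties of two of the monoids $\UT_d$ of upper triangular tropical matrices. No non-trivial identity holds in all ranks \cite{CKKMO}, and distinct ranks give distinct varieties \cite{Aird}.

The identities of many relatives of the plactic monoid are completely understood. This is the case for the hypoplactic, sylvester and Baxter monoids \cite{CMRhypo,CMRsylv}, for the stalactic and taiga monoids \cite{CJKM}, and for the meet and join monoids of Aird and Ribeiro \cite[Section~7]{AR}. In each of these families, the answer is the same in all ranks $n\geq2$, and is read off by counting variables and comparing their first and last occurrences. Identities can therefore be checked in polynomial time, and indeed in logarithmic space. One would like to have such a description for the plactic monoids themselves.

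The known methods for tropical matrices are of a different nature. Pastijn \cite{Pastijn} used polyhedral cones to check identities in the bicyclic monoid. Daviaud, Johnson and Kambites \cite{DJK} showed that this monoid has the same identities as $\UT_2$, and gave a polynomial-time algorithm for each $\UT_n$, which Johnson and Tran \cite{JT} recast in terms of lattice polytopes. These algorithms use linear programming or convex hull computations, and the degree of the running time grows with $n$. Turaev \cite{Turaev} obtained the decidability of identity checking in $\plac_n$ from that of its first-order theory. As far as we know, no hardness result for identity checking was available for any of these monoids.

We show that both linear programming and the growth of the degree are inherent in the problem. Identity checking in $\plac_n$ is $\mathsf{P}$-complete for each $n\geq2$ (Theorem~\ref{theorem:fixed_rank}). Hence, unless $\mathsf{L}=\mathsf{P}$, not even $\plac_2$ has a description of the kind known for the monoids above. If $n$ is part of the input, the problem is $\mathsf{coNP}$-complete already for two variables, and with parameter $n$ the general problem is $\mathsf{coW[P]}$-complete (Theorem~\ref{theorem:variable_rank}). All of this also holds for $\UT_n$. Under the Strong Exponential Time Hypothesis, the least possible degree for $\UT_n$ is $n+O(1)$ (Theorem~\ref{theorem:seth}). For $\plac_n$ we only locate it between $n-1$ and $n^2/4+O(1)$.

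The lower bounds rest on an algebraic result. From a hypergraph, a finite set of lattice points or a monotone circuit, we build an identity that holds in $\plac_n$ exactly when $n$ is at most, respectively, the transversal number, the halfspace depth of the origin or the least weight of a satisfying assignment (Theorem~\ref{theorem:depth} and Lemma~\ref{lemma:circuits}). Like the identities of Adjan \cite{Adjan}, Izhakian \cite{Izhakian} and Okni\'nski \cite{Okninski}, it hides a local difference inside a long common context. There are two new difficulties. The length must be polynomial in $n$, which rules out making one substitution for each dimension. Moreover, the invariants of a tableau can inspect a word at $\lfloor n^2/4\rfloor$ places, while our threshold allows for only $n-1$. We resolve the second difficulty by showing that these places can be moved in groups of at most $n-1$ (Lemma~\ref{lemma:thin}). The closest hardness results we know are those of Day, Kosche, Manea and Schmid \cite{DKMS} on the equivalence of words with respect to subsequences with prescribed gaps.

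The paper is arranged as follows. Section~\ref{section:preliminaries} collects the results that we quote. In Section~\ref{section:equational_theories}, we characterise the identities of $\plac_n$ by polyhedra and derive the upper bounds, combining the representation of \cite{JK} with the method of \cite{DJK,JT}. In Section~\ref{section:family}, we construct a family of plactic identities, and in Section~\ref{section:prescribed} we find the exact rank at which certain members of this family fail. Section~\ref{section:complexity} contains the completeness results.

\section{Preliminaries} \label{section:preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\N_0=\{0,1,2,\dots\}$. The convex hull of a set $P$ is $\conv P$, with $\conv\emptyset=\emptyset$. For polyhedra and linear programming, see \cite{Schrijver}. An \emph{ideal} (resp. \emph{filter}) of a poset is a downward (resp. upward) closed subset. A subset of a poset is \emph{convex} if it contains every element lying between two of its elements.

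\subsection{Words and identities}

Let $\X$ be a finite set of variables. A word $\word\in\X^*$ has length $|\word|$ and contains $|\word|_x$ occurrences of $x$. Its \emph{content} is the vector $\cont(\word)=(|\word|_x)_{x\in\X}$. We write $\one$ for the vector with all entries $1$.

An identity $\uord\approx\vord$ is \emph{balanced} if $\cont(\uord)=\cont(\vord)$. Its \emph{length}, always denoted by $L$, is the length of its longer side. The variety generated by a monoid $M$ is $\V(M)$, and $\Check(M)$ is the problem of deciding whether a given identity holds in $M$. In the \emph{uniform} problem for a sequence of monoids $M_n$, the input also contains $n$, written in unary.

\subsection{Plactic monoids and tropical matrices}

Two words over $[n]$ are equal in $\plac_n$ if Schensted insertion gives them the same tableau. We number the rows of a tableau starting from the longest. Sets of integers of the same size are ordered by comparing their $i$-th least elements, for all $i$. We need the following form of Greene's theorem.

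\begin{theorem}[{\cite[Lemmas~2.2, 2.4 and 2.7]{JK}}] \label{theorem:greene}
Let $\word=w_1\cdots w_k\in[n]^*$ and $1\leq a\leq m\leq n$. The number of entries from $[m]$ in the first $a$ rows of the tableau of $\word$ is the maximum of $|\{s : w_s\in S_s\}|$ over all chains $S_1\leq\dots\leq S_k$ of $a$-element subsets of $[m]$.
\end{theorem}

Let $\UT_n$ be the monoid of upper triangular $n\times n$ matrices over the semiring $(\R\cup\{-\infty\},\max,+)$, and let $\cB$ be the bicyclic monoid. Both $\plac_n$ and $\UT_n$ satisfy only balanced identities, and their varieties increase with $n$.

\begin{theorem}[\cite{JK,DJK}] \label{theorem:sandwich}
For all $n$, we have
\[
\V(\UT_n)\subseteq\V(\plac_n)\subseteq\V(\UT_{\lfloor n^2/4\rfloor+1}).
\]
Furthermore, $\V(\cB)=\V(\UT_2)$.
\end{theorem}

\subsection{Complexity}

We write $\mathsf{L}$ for logarithmic space, and $\mathsf{P}$-hardness refers to logarithmic-space reductions. A \emph{monotone circuit} has binary `and' and `or' gates. A \emph{hypergraph} $H$ on $[m]$ is a non-empty list of non-empty subsets of $[m]$, called edges. A \emph{transversal} is a set meeting every edge, and $\tr(H)$ is the least size of a transversal.

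A problem with parameter $k$ and input size $s$ is in $\mathsf{W[P]}$ if it is accepted nondeterministically in time $f(k)s^{O(1)}$ with at most $f(k)\log s$ guessed bits, for some computable $f$. We use the following facts:
\begin{itemize}
\item evaluating a monotone circuit on a given assignment is $\mathsf{P}$-complete \cite{Goldschlager};
\item deciding whether $\tr(H)\leq k$ is $\mathsf{NP}$-complete, and is $\mathsf{W[2]}$-complete with parameter $k$ (see \cite{FG});
\item deciding whether a monotone circuit accepts an assignment with at most $k$ ones is $\mathsf{W[P]}$-complete with parameter $k$ (see \cite[Chapter~3]{FG}).
\end{itemize}
The Strong Exponential Time Hypothesis (SETH) \cite{IP} implies that, for every $\epsilon>0$, satisfiability of formulas in conjunctive normal form with $v$ variables and size $s$ cannot be decided in time $2^{(1-\epsilon)v}s^{O(1)}$.

\section{Equational theories of plactic monoids} \label{section:equational_theories}

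In this section, we restate Theorem~\ref{theorem:greene} as an optimisation problem on a rectangle, and use it to check identities. Throughout, $n\geq2$.

\subsection{Schedules}

Let $a,b\geq1$ with $a+b\leq n$, and give $R=[a]\times[b]$ the product order. The elements of $R$ are called \emph{boxes}, and there are at most $\lfloor n^2/4\rfloor$ of them. The \emph{diagonal} of the box $\beta=(i,j)$ is $c(\beta)=a-i+j\in[n-1]$. For $\word\in[n]^*$ and $c\in[n-1]$, put $\delta_c(\word)=|\word|_c-|\word|_{c+1}$.

\begin{definition}
A \emph{schedule} in $\word$ is an order-preserving map $t\colon R\to\{0,\dots,|\word|\}$. Its \emph{weight} is
\[
\sum_{\beta\in R}\delta_{c(\beta)}(w_1\cdots w_{t(\beta)}).
\]
The greatest weight of a schedule in $\word$ is denoted by $\Gamma_{a,b}(\word)$.
\end{definition}

\begin{lemma} \label{lemma:schedules}
The number of entries from $[a+b]$ in the first $a$ rows of the tableau of $\word$ is
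\[
\Gamma_{a,b}(\word)+\sum_{c=b+1}^{a+b}|\word|_c.
\]
Hence two words with the same content are equal in $\plac_n$ if and only if every $\Gamma_{a,b}$ takes the same value on them.
\end{lemma}

\begin{proof}
To the ideal $I$ of $R$ with row lengths $\kappa_1\geq\dots\geq\kappa_a$, assign the set $S(I)=\{a+1-i+\kappa_i : i\in[a]\}$. This is an order isomorphism from the ideals of $R$ to the $a$-element subsets of $[a+b]$. We have $S(R)=\{b+1,\dots,a+b\}$, and removing a box of diagonal $c$ from $I$ replaces $c+1$ by $c$ in $S(I)$. So, for a letter $w$,
\[
|\{w\}\cap S(I)|=|\{w\}\cap S(R)|+\sum_{\beta\notin I}\delta_{c(\beta)}(w).
\]
Chains of ideals $I_1\subseteq\dots\subseteq I_{|\word|}$ correspond to schedules through $I_s=\{\beta : t(\beta)<s\}$. Summing the displayed equality over the pairs $(w_s,I_s)$ and applying Theorem~\ref{theorem:greene} gives the formula. These numbers and the content determine how often each letter occurs in each row of the tableau.
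\end{proof}

\begin{example}
Let $\word=2132$, $a=1$ and $b=2$. On the prefixes of $\word$, the function $\delta_1$ takes the values $0,-1,0,0,-1$, and $\delta_2$ takes the values $0,1,1,0,1$. Thus $\Gamma_{1,2}(\word)=1$, and the first row of the tableau has length $1+|\word|_3=2$.
\end{example}

\subsection{A characterisation and an algorithm}

Write $(12\cdots n)^n=\omega_1\cdots\omega_{n^2}$. For $e\in\N_0^{\X\times[n^2]}$, define a morphism $\varphi_e\colon\X^*\to[n]^*$ by
\[
\varphi_e(x)=\omega_1^{e(x,1)}\cdots\omega_{n^2}^{e(x,n^2)}.
\]
The row reading of any tableau has this form, so every evaluation in $\plac_n$ is induced by some $\varphi_e$.

For $\uord\in\X^*$, the word $\varphi_e(\uord)$ is a product of $n^2|\uord|$ powers of letters. A \emph{coarse schedule} of $\uord$ is an order-preserving map $t\colon R\to\{0,\dots,n^2|\uord|\}$. It gives a schedule in $\varphi_e(\uord)$, in which $\beta$ is placed after the first $t(\beta)$ powers. The weight of this schedule is $p_t\cdot e$, where $p_t$ is an integer vector, independent of $e$, whose entries have absolute value at most $ab|\uord|$. Define the polyhedron
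\[
Q_{a,b}(\uord)=\conv\{p_t : t\text{ a coarse schedule of }\uord\}-\R_{\geq0}^{\X\times[n^2]}.
\]

\begin{proposition} \label{prop:characterisation}
An identity $\uord\approx\vord$ holds in $\plac_n$ if and only if it is balanced and $Q_{a,b}(\uord)=Q_{a,b}(\vord)$ for all $a,b\geq1$ with $a+b\leq n$.
\end{proposition}

\begin{proof}
In Theorem~\ref{theorem:greene}, the sets assigned to a run of equal letters may all be replaced by one of them, chosen to contain that letter if possible. Thus some optimal schedule is coarse, and $\Gamma_{a,b}(\varphi_e(\uord))=\max_t p_t\cdot e$. On the non-negative orthant, this maximum is the support function of $Q_{a,b}(\uord)$, which is infinite elsewhere. By homogeneity and continuity, it is determined by its values at integer points. The result now follows from Lemma~\ref{lemma:schedules}.
\end{proof}

\begin{proposition} \label{prop:upper_bounds}
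\leavevmode
\begin{enumerate}[(i)]
\item Identities can be checked in $\plac_n$ in time $(n^2L+1)^{\lfloor n^2/4\rfloor}(nL)^{O(1)}$, and in $\UT_n$ in time $L^{n-1}(nL)^{O(1)}$.
\item Both uniform problems are in $\mathsf{coNP}$, and are in $\mathsf{coW[P]}$ with parameter $n$.
\item If $n$ and the number of variables are fixed, both problems are in $\mathsf{L}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the identity is balanced. For $\plac_n$, we must test whether $p_t\in Q_{a,b}(\vord)$ for all $a,b$ and all coarse schedules $t$ of $\uord$, and likewise with the sides exchanged.

Encode a coarse schedule $t'$ of $\vord$ by the array $\xi$ on $R\times[n^2L]$ with $\xi(\beta,s)=1$ if $s\leq t'(\beta)$, and $\xi(\beta,s)=0$ otherwise. Then $p_{t'}$ is a linear function of $\xi$. The convex hull of these arrays is an order polytope \cite{Stanley}: it consists of the arrays with values in $[0,1]$ that weakly increase in $\beta$ and weakly decrease in $s$, since any such array is a convex combination of the indicator functions of its superlevel sets. Hence each test is a linear program of size $(nL)^{O(1)}$. For given $a$ and $b$, each side has at most $(n^2L+1)^{\lfloor n^2/4\rfloor}$ coarse schedules, and a failing test can be guessed with $O(n^2\log(nL))$ bits. This proves (i) and (ii) for $\plac_n$.

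For $\UT_n$, by taking limits, it is enough to consider matrices whose entries on and above the diagonal are real. The $(i,j)$-entry of a product of $L$ such matrices is a maximum of linear forms in these entries, one for each path $i=i_0\leq\dots\leq i_L=j$. The identity holds if and only if, for all $i\leq j$, the forms arising from the two sides have the same convex hull. There are at most $L^{n-1}$ paths. The convex hull for either side is a linear image of the polytope of unit flows in an acyclic graph with $n(L+1)$ vertices. So each membership test is again a linear program of size $(nL)^{O(1)}$, and we conclude as before.

In (iii), the polyhedra lie in a space of fixed dimension $D$. Their generators have entries of $O(\log L)$ bits and can be listed in logarithmic space. By Carath\'eodory's theorem, membership is decided by running through all sets of at most $D+1$ generators and applying Cramer's rule.
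\end{proof}

\section{A family of plactic identities} \label{section:family}

We now give a sufficient condition for a factor in the middle of a long word to have no effect on its value in $\plac_n$, other than through its content.

\subsection{Moving boxes} \label{subsection:moving}

Fix a morphism $\varphi\colon\X^*\to[n]^*$, a rectangle $R$ as above, and an integer $N\geq|R|$. Let $\uord\in\X^*$ be non-empty. We describe a schedule in $\varphi(\uord)$ by assigning to each box an occurrence of a variable $x$ in $\uord$ and a prefix of $\varphi(x)$, so that this assignment is order-preserving for the lexicographic order on such pairs. Every schedule has such a description: use the earliest possible occurrence for each box. We can then say that a box \emph{lies in} a given factor of $\uord$.

For $\theta\subseteq R$ and $z\in\R^\X$, put
\[
\Lambda_\theta(z)=\sum_{\beta\in\theta}\sum_{x\in\X}z_x\,\delta_{c(\beta)}(\varphi(x))
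\qquad\text{and}\qquad
\tau(\theta)=\Lambda_\theta(\one).
\]
Suppose that each box of $\theta$ is moved to another occurrence of the same variable $x$, keeping its prefix of $\varphi(x)$, and that in each case the content of the part of $\uord$ preceding the occurrence increases by $z$. Then the weight increases by $\Lambda_\theta(z)$. All our moves are of this kind.

\begin{lemma} \label{lemma:sliding}
Let $\word^s$ be a factor of $\uord$. In any schedule, the boxes lying in this factor can be moved, without decreasing the weight, so that each of them lies in the first $N$ or the last $N$ copies of $\word$.
\end{lemma}

\begin{proof}
Call a copy of $\word$ occupied if a box lies in it. Suppose that a maximal run of consecutive occupied copies contains neither the first nor the last copy, and let $\theta$ be its set of boxes. Shifting these boxes by one copy to the right or to the left gives a schedule, and changes the weight by $\pm\Lambda_\theta(\cont(\word))$. Choose a direction in which the weight does not decrease, and shift until the run joins another run or reaches an end of $\word^s$. This reduces the number of runs containing neither end copy. When none is left, we are done, since at most $N$ copies are occupied.
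\end{proof}

The next lemma is the reason why our thresholds involve $n-1$ rather than $|R|$. It uses only that $\tau$ is additive and takes the same value on all boxes of a diagonal.

\begin{lemma} \label{lemma:thin}
Let $G$ be a non-empty convex subset of $R$. There is a non-empty $\theta\subseteq G$, with at most one box on each diagonal, such that either
\begin{enumerate}[(i)]
\item $\theta$ is an ideal of $G$, and $\tau(F)\leq0$ for every filter $F$ of $\theta$; or
\item $\theta$ is a filter of $G$, and $\tau(I)\geq0$ for every ideal $I$ of $\theta$.
\end{enumerate}
In particular, $|\theta|\leq n-1$.
\end{lemma}

\begin{proof}
Suppose that $\tau(G)\leq0$. Let $\theta$ be minimal among the non-empty ideals of $G$ on which $\tau$ is non-positive. Then $\theta$ is convex in $R$, and $\tau$ is positive on all non-empty proper ideals of $\theta$. Taking complements in $\theta$ gives (i).

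Assume that $\theta$ has two boxes on one diagonal. By convexity, the set
\[
I=\{\beta\in\theta : \beta+(1,1)\in\theta\}
\]
is non-empty. It is an ideal of $\theta$: if $\beta\in I$, $\beta'\in\theta$ and $\beta'\leq\beta$, then $\beta'+(1,1)$ lies between $\beta'$ and $\beta+(1,1)$, and hence in $\theta$. In the same way, $F=I+(1,1)$ is a non-empty filter of $\theta$. Neither set is all of $\theta$, because $I$ contains no maximal element and $F$ no minimal element. Translation by $(1,1)$ preserves diagonals, so $\tau(F)=\tau(I)$. Both $I$ and $\theta\setminus F$ are non-empty proper ideals of $\theta$, and therefore
\[
\tau(\theta)=\tau(\theta\setminus F)+\tau(I)>0,
\]
a contradiction.

If $\tau(G)>0$, the same argument with the order reversed and $\tau$ negated gives (ii).
\end{proof}

\subsection{Targets and decoys} \label{subsection:decoys}

A \emph{block} is a word in which each variable of $\X$ occurs exactly once. Our identities depend on the following data:
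\begin{itemize}
\item integers $N,\ell,r\geq1$ and $h\geq0$, and a block $X$;
\item a \emph{target} $T$ and \emph{decoys} $T_1,\dots,T_r$, each a product of $\ell$ blocks;
\item for each $j\in[r]$, a vector $z_j\in\Z^\X$ and words $\gord_j,\gord'_j$ with
\[
\cont(\gord_j)=h\one+z_j\quad\text{and}\quad\cont(\gord'_j)=h\one-z_j.
\]
\end{itemize}
Put $\mu=N+\ell$ and
\[
\Pi=\prod_{j=1}^r X^\mu\,\gord_j\,X^\mu\,T_j\,X^\mu\,\gord'_j\,X^\mu .
\]
Then $\cont(\Pi)=\sigma\one$, where $\sigma=r(4\mu+2h+\ell)$. With $K=N(2N+5)$, define
\begin{equation} \label{eq:identity}
\uord=\Pi^K X^{3\sigma}\,T\,X^{3\sigma}\Pi^K
\qquad\text{and}\qquad
\vord=\Pi^K X^{3\sigma}\,X^\ell\,X^{3\sigma}\Pi^K.
\end{equation}
We say that $T_j$ \emph{agrees with $T$ on} $S\subseteq[\ell]$ if their $i$-th blocks are equal for every $i\in S$.

\begin{theorem} \label{theorem:decoys}
Let $n\geq2$ and $\lfloor n^2/4\rfloor\leq N$. Suppose that, for every $S\subseteq[\ell]$ with $|S|\leq n-1$,
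\begin{equation} \label{eq:hypothesis}
0\in\conv\{z_j : T_j\text{ agrees with }T\text{ on }S\}.
\end{equation}
Then $\plac_n$ satisfies the identity $\uord\approx\vord$ given by \eqref{eq:identity}.
\end{theorem}

\begin{proof}
The identity is balanced. Fix $\varphi$ and $R=[a]\times[b]$. By Lemma~\ref{lemma:schedules}, we must show that $\Gamma_{a,b}(\varphi(\uord))=\Gamma_{a,b}(\varphi(\vord))$. Since $T$ and $X^\ell$ have the same content, a schedule for either side with no box in the central $\ell$ blocks is a schedule of the same weight for the other side. Applying Lemma~\ref{lemma:sliding} to the factor $X^{6\sigma+\ell}$ of $\vord$ thus gives $\Gamma_{a,b}(\varphi(\vord))\leq\Gamma_{a,b}(\varphi(\uord))$. For the converse, we take a schedule in $\varphi(\uord)$ and move all boxes out of $T$ without decreasing the weight.

\smallskip
\emph{Zones and bays.} Apply Lemma~\ref{lemma:sliding} to the two displayed factors $\Pi^K$ and the two displayed factors $X^{3\sigma}$ of $\uord$. Afterwards, every box lies in the prefix $\Pi^N$ of $\uord$, in its suffix $\Pi^N$, or in one of three \emph{zones}
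\[
A=\Pi^N X^N,\qquad B=X^N\,T\,X^N,\qquad C=X^N\Pi^N.
\]
Here $A$ is where the left $\Pi^K$ meets the left $X^{3\sigma}$, the zone $B$ is central, and $C$ is where the right $X^{3\sigma}$ meets the right $\Pi^K$. Let $s_A\one$, $s_B\one$ and $s_C\one$ be the contents of the prefixes preceding the zones. As $\sigma\geq N$,
\[
s_B-s_A=(N+3)\sigma-N\geq(N+2)\sigma,\qquad s_C-s_B=3\sigma+\ell\geq2\sigma.
\]

In each of the two factors $\Pi^K$, the middle $N(2N+3)$ copies of $\Pi$ contain no box. Divide them into $N$ \emph{bays} on each side, every bay being of the form $\Pi^{N+1}\cdot\Pi\cdot\Pi^{N+1}$. Since $\Pi$ begins and ends with $X^N$, a bay begins with a copy of $A$ and ends with a copy of $C$. For each $j$, its middle $\Pi$ contains the factor $B_j=X^NT_jX^N$. The prefixes of $\uord$ preceding these three factors have contents $s'_A\one$, $s'_B\one+z_j$ and $s'_C\one$, where
\[
(N+1)\sigma\leq s'_B-s'_A\leq(N+2)\sigma,\qquad s'_C-s'_A=(N+3)\sigma-N.
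\]
In particular, $s'_C-s'_B\leq2\sigma$. Put $\Delta_A=s'_A-s_A$, and define $\Delta_B$ and $\Delta_C$ similarly. For every bay and every $j$, we obtain
\begin{equation} \label{eq:displacements}
\Delta_A\geq\Delta_B\geq\Delta_C .
\end{equation}
Moreover, $\Delta_A\leq0$ for a bay on the left, and $\Delta_C\geq0$ for a bay on the right.

\smallskip
\emph{One move.} Let $G$ be the set of boxes that currently lie in the zones, and suppose that $G\neq\emptyset$. These are exactly the boxes in the factor of $\uord$ from the start of $A$ to the end of $C$, so $G$ is convex. Choose $\theta\subseteq G$ by Lemma~\ref{lemma:thin}, and split it into $\theta_A$, $\theta_B$ and $\theta_C$ according to the zones. Let $S$ be the set of indices of the blocks of $T$ containing a box of $\theta$. Then $|S|\leq n-1$. Since $\Lambda_{\theta_B}$ is linear, \eqref{eq:hypothesis} gives a $j$ such that $T_j$ agrees with $T$ on $S$ and
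\[
\Lambda_{\theta_B}(z_j)\geq0.
\]
In case (i) of Lemma~\ref{lemma:thin}, take the leftmost unused bay on the left, and in case (ii) the rightmost unused bay on the right. Move $\theta_A$, $\theta_B$ and $\theta_C$ to the corresponding places in the factors $A$, $B_j$ and $C$ of this bay. This is possible for $\theta_B$ because $T_j$ agrees with $T$ on $S$.

We check that the result is a schedule, treating case (i), as case (ii) is symmetric. The order within $\theta$ is unchanged. A box below an element of $\theta$, and not itself in $\theta$, is outside $G$ because $\theta$ is an ideal of $G$. It therefore lies to the left of the zones, that is, in the prefix $\Pi^N$ or in a left bay used earlier, and so to the left of the new bay. A box outside $\theta$ and above an element of $\theta$ lies in the zones or to their right, and so to the right of the new bay.

\smallskip
\emph{The change of weight.} The move increases the weight by $\Lambda_{\theta_B}(z_j)+W$, where
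\[
W=\Delta_A\tau(\theta_A)+\Delta_B\tau(\theta_B)+\Delta_C\tau(\theta_C).
\]
In case (i), write
\[
W=\Delta_A\,\tau(\theta)+(\Delta_B-\Delta_A)\,\tau(\theta_B\cup\theta_C)+(\Delta_C-\Delta_B)\,\tau(\theta_C).
\]
The three sets appearing here are filters of $\theta$. By \eqref{eq:displacements} and $\Delta_A\leq0$, each summand is a product of two non-positive numbers. In case (ii), write
\[
W=\Delta_C\,\tau(\theta)+(\Delta_B-\Delta_C)\,\tau(\theta_A\cup\theta_B)+(\Delta_A-\Delta_B)\,\tau(\theta_A).
\]
The three sets are now ideals of $\theta$, and each summand is a product of two non-negative numbers. In both cases the weight does not decrease.

Each move takes at least one box out of the zones and uses one bay. There are at most $N$ boxes, so we do not run out of bays, and in the end no box lies in $T$.
\end{proof}

\section{Identities of prescribed rank} \label{section:prescribed}

We now choose targets and decoys for which the condition of Theorem~\ref{theorem:decoys} is also necessary.

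\subsection{Falsifying identities}

Fix a variable $x$. For an occurrence $o$ of $x$ in a word, let $\pi(o)$ be the content of the prefix preceding it. A \emph{$k$-tuple} in the word is a sequence $o_1<\dots<o_k$ of occurrences of $x$. A function of $k$-tuples is \emph{linear} if it is a linear function of $(\pi(o_1),\dots,\pi(o_k))$. The following is a special case of the criterion in \cite{DJK,JT}.

\begin{lemma} \label{lemma:falsify}
Let $F_1,F_2,F_3$ be linear functions of $k$-tuples. Suppose that the value of $(F_1,F_2,F_3)$ on some $k$-tuple in $\uord$ is lexicographically greater than its value on every $k$-tuple in $\vord$. Then $\uord\approx\vord$ fails in $\UT_n$ for all $n>k$.
\end{lemma}

\begin{proof}
For small $\epsilon>0$, the function $F=F_1+\epsilon F_2+\epsilon^2F_3$ has a greater maximum in $\uord$ than in $\vord$. Write $F=\sum_{c=1}^k\lambda_c\cdot\pi(o_c)$, with $\lambda_c\in\R^\X$. Send each variable $y$ to the matrix in $\UT_{k+1}$ whose $(c,c)$-entry is $\sum_{c'=c}^{k}(\lambda_{c'})_y$. For $y=x$, also let each $(c,c+1)$-entry equal the $(c+1,c+1)$-entry. All other entries are $-\infty$.

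A path of finite weight from $1$ to $k+1$ changes state along a $k$-tuple, and each occurrence of a variable $y$ before $o_c$ contributes $(\lambda_c)_y$ to its weight. So the $(1,k+1)$-entry of the image of a word is the maximum of $F$ over its $k$-tuples. Hence the identity fails in $\UT_{k+1}$, and so in $\UT_n$ for all $n>k$.
\end{proof}

The \emph{time} of $o$ is $\pi(o)_x$. In the words \eqref{eq:identity}, the times of two occurrences in the target, or in one copy of a decoy, differ by less than $\ell$. For occurrences in different copies of decoys, they differ by more than $\mu>\ell$.

\subsection{The depth of a configuration}

\begin{definition}
A \emph{configuration} $\cC$ consists of integers $m,r\geq1$ and $d\geq0$, and pairs $(E_j,z_j)$ for $j\in[r]$, with $E_j\subseteq[m]$ and $z_j\in\Z^d$. Its \emph{depth} is the least size of a set $S\subseteq[m]$ such that
\begin{equation} \label{eq:depth}
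0\notin\conv\{z_j : E_j\cap S=\emptyset\},
\end{equation}
and is $\infty$ if there is no such set.
\end{definition}

\begin{example} \label{example:depth}
If $d=0$ and the $E_j$ are the edges of a hypergraph $H$, then the depth is $\tr(H)$. If $m=r$ and $E_j=\{j\}$, then the depth is the least number of the points $z_j$ in a closed halfspace containing the origin, known as the halfspace (or Tukey) depth of the origin.
\end{example}

\begin{theorem} \label{theorem:depth}
Let $\cC$ be a configuration whose vectors have entries of absolute value at most $h$, and let $\nu\geq2$. There is an identity $\uord\approx\vord$ such that, for $2\leq n\leq\nu$, the following are equivalent:
\begin{enumerate}[(i)]
\item $n\leq\depth(\cC)$;
\item $\plac_n$ satisfies $\uord\approx\vord$;
\item $\UT_n$ satisfies $\uord\approx\vord$.
\end{enumerate}
The identity has length $O\bigl(\nu^4r(\nu^2+m+h)(d+\log 2m)\bigr)$, and is computable in logarithmic space when all integers are given in unary.
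\end{theorem}

\begin{proof}
Let $q=\lceil\log_2(m+1)\rceil$ and $\X=\{x,y_1,\dots,y_q,p_1,\dots,p_d\}$. We regard each $z_j$ as a vector supported on $p_1,\dots,p_d$. For $0\leq i\leq m$, let $\chi_i\in\{0,1\}^q$ be the binary expansion of $i$. Let $Y_i$ be the block that lists the $y_s$ with $(\chi_i)_s=1$, then $x$, and then the remaining variables.

In Subsection~\ref{subsection:decoys}, take $N=\lfloor\nu^2/4\rfloor$, $\ell=m$, $X=Y_0$ and $T=Y_1\cdots Y_m$. The decoy $T_j$ is obtained from $T$ by replacing $Y_i$ with $X$ for every $i\in E_j$. Finally, let
\[
\gord_j=(xy_1\cdots y_q)^h\prod_{s=1}^d p_s^{\,h+(z_j)_s},
\qquad
\gord'_j=(xy_1\cdots y_q)^h\prod_{s=1}^d p_s^{\,h-(z_j)_s}.
\]
The identity \eqref{eq:identity} has length $|\X|\bigl((2K+6)\sigma+m\bigr)$, which gives the stated bound. It can be written out using a fixed number of counters.

Since $T_j$ agrees with $T$ on $S$ exactly when $E_j\cap S=\emptyset$, (i) implies (ii) by Theorem~\ref{theorem:decoys}. By Theorem~\ref{theorem:sandwich}, (ii) implies (iii).

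Suppose that $\depth(\cC)<n$. Property \eqref{eq:depth} passes to supersets of $S$, so it holds for some $S=\{i_1<\dots<i_k\}$ with $1\leq k<n$. Choose $\lambda\in\R^d$ such that $\lambda\cdot z_j<0$ whenever $E_j\cap S=\emptyset$. For an occurrence $o$ of $x$, define
\[
\mathrm{mark}(o)=\bigl(\pi(o)_{y_s}-\pi(o)_x\bigr)_{s\in[q]},
\qquad
\mathrm{offset}(o)=\bigl(\pi(o)_{p_s}-\pi(o)_x\bigr)_{s\in[d]}.
\]
The mark is $\chi_i$ in a block $Y_i$, and is $0$ in the words $\gord_j$ and $\gord'_j$. The offset is $0$ in the target, and is $z_j$ in every copy of the decoy $T_j$. Consider the linear functions
\begin{align*}
F_1&=\sum_{c=1}^k(2\chi_{i_c}-\one)\cdot\mathrm{mark}(o_c),\\
F_2&=\mathrm{time}(o_1)-\mathrm{time}(o_k),\\
F_3&=\lambda\cdot\mathrm{offset}(o_1).
\end{align*}
All marks lie in $\{0,1\}^q$, so $F_1$ takes its greatest possible value exactly when each $o_c$ lies in a block $Y_{i_c}$. The target contains such a $k$-tuple, on which $F_2=i_1-i_k$ and $F_3=0$.

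Take a $k$-tuple in $\vord$ with the same value of $F_1$. If it meets two different copies of decoys, then $F_2<-m<i_1-i_k$. Otherwise it lies in a single copy of some $T_j$. Then $F_2=i_1-i_k$ and $E_j\cap S=\emptyset$, so $F_3=\lambda\cdot z_j<0$. By Lemma~\ref{lemma:falsify}, (iii) fails.
\end{proof}

\subsection{Identities in two variables}

Over two variables there are only two blocks. We therefore encode a vertex by the two gaps between three marked blocks, choosing these pairs of gaps on a parabola.

\begin{theorem} \label{theorem:two_variables}
Given a hypergraph $H$, one can compute in polynomial time an identity in two variables such that, for all $n\geq2$, it holds in $\plac_n$ if and only if it holds in $\UT_n$, if and only if $n\leq3\tr(H)$.
\end{theorem}

\begin{proof}
Let $E_1,\dots,E_r\subseteq[m]$ be the edges of $H$, and let $t=\tr(H)$, so that $1\leq t\leq m$. Put $X=xy$, $Y=yx$ and
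\[
Z_i=Y\,X^{m-i}\,Y\,X^{i^2-1}\,Y\,X^{(m+1)^2}\qquad(i\in[m]).
\]
The target is $T=Z_1\cdots Z_m$. There are $3r$ decoys $T_{j,s}$, with $j\in[r]$ and $s\in[3]$. The decoy $T_{j,s}$ is obtained from $T$ by replacing the $s$-th block $Y$ of $Z_i$ with $X$, for every $i\in E_j$. Take $N=\lfloor9m^2/4\rfloor$ and $h=0$, so that all the vectors are zero and all the words $\gord,\gord'$ are empty. The identity \eqref{eq:identity} then has length polynomial in $m$ and $r$.

Let $n\leq3t$, and let $S$ be a set of at most $n-1$ block positions of $T$. For some $s\in[3]$, there are fewer than $t$ indices $i$ such that $S$ contains the $s$-th block $Y$ of $Z_i$. These indices miss some edge $E_j$, so $T_{j,s}$ agrees with $T$ on $S$. By Theorems~\ref{theorem:decoys} and~\ref{theorem:sandwich}, the identity holds in $\plac_n$ and in $\UT_n$.

Now let $n>3t$, and let $\{i_1<\dots<i_t\}$ be a transversal. The mark $\pi(o)_y-\pi(o)_x$ of an occurrence $o$ of $x$ is $1$ in a block $Y$ and $0$ in a block $X$. For occurrences $o<o'<o''$ of mark $1$, in either side of the identity, consider
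\[
\gamma_i(o,o',o'')=2i\bigl(\mathrm{time}(o')-\mathrm{time}(o)\bigr)+\bigl(\mathrm{time}(o'')-\mathrm{time}(o')\bigr).
\]
If they lie in the three blocks $Y$ of one unaltered copy of $Z_{i'}$, then
\[
\gamma_i=2i(m+1-i')+i'^2=(m+1)^2-(m+1-i)^2+(i-i')^2.
\]
Otherwise two of them are separated by $X^{(m+1)^2}$, and $\gamma_i>(m+1)^2$. So $\gamma_i$ takes its least possible value exactly on the unaltered copies of $Z_i$.

On $3t$-tuples, let $F_1$ be the sum of the marks, and let
\[
F_2=-\sum_{c=1}^t\gamma_{i_c}(o_{3c-2},o_{3c-1},o_{3c}),
\qquad
F_3=\mathrm{time}(o_1)-\mathrm{time}(o_{3t}).
\]
The tuple given by the blocks $Y$ of $Z_{i_1},\dots,Z_{i_t}$ in the target maximises $(F_1,F_2)$ lexicographically, and has $F_3>-\ell$. A tuple in $\vord$ with the same value of $(F_1,F_2)$ comes from unaltered copies of $Z_{i_1},\dots,Z_{i_t}$. Every decoy alters one of these words, because the transversal meets every edge. The tuple therefore meets two different copies of decoys, and has $F_3<-\ell$. By Lemma~\ref{lemma:falsify} the identity fails in $\UT_n$, and hence in $\plac_n$.
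\end{proof}

\section{The complexity of identity checking} \label{section:complexity}

To apply Theorem~\ref{theorem:depth}, we encode circuits by configurations. The encoding is a homogeneous variant of the usual proof that linear programming is $\mathsf{P}$-hard \cite{DLR}.

Let $\Psi$ be a monotone circuit. Number its nodes $1,\dots,d$ so that the inputs are $1,\dots,m$, each gate comes after its arguments, and the output is $d$. Let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis of $\Z^d$. The configuration $\cC(\Psi)$ consists of the following pairs:
\begin{itemize}
\item $(\{i\},\varepsilon_i)$ for each input $i$;
\item $(\emptyset,\varepsilon_g-\varepsilon_{g'}-\varepsilon_{g''})$ for each gate $g=g'\wedge g''$;
\item $(\emptyset,\varepsilon_g-\varepsilon_{g'})$ and $(\emptyset,\varepsilon_g-\varepsilon_{g''})$ for each gate $g=g'\vee g''$;
\item $(\emptyset,-\varepsilon_d)$.
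\end{itemize}

\begin{lemma} \label{lemma:circuits}
A set $S\subseteq[m]$ satisfies \eqref{eq:depth} for $\cC(\Psi)$ if and only if $\Psi$ is false when the inputs in $S$ are false and all other inputs are true.
\end{lemma}

\begin{proof}
Condition \eqref{eq:depth} holds if and only if some $\lambda\in\R^d$ has $\lambda\cdot z_j>0$ whenever $E_j\cap S=\emptyset$. Given such a $\lambda$, induction shows that $\lambda_g>0$ for every true node $g$. As $\lambda_d<0$, the output is false.

Conversely, suppose that the output is false. Put $\lambda_g=3^g$ if $g$ is true, and $\lambda_g=-3^{2d-g}$ if $g$ is false. The inequalities for the inputs outside $S$, the `or' gates, the true `and' gates and the output are immediate. A false gate $g=g'\wedge g''$ has a false argument, so $\lambda_{g'}+\lambda_{g''}\leq-3^{2d-g+1}+3^d<\lambda_g$.
\end{proof}

\subsection{Fixed rank}

\begin{theorem} \label{theorem:fixed_rank}
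Let $M$ be a monoid such that $\V(\cB)\subseteq\V(M)\subseteq\V(\plac_\nu)$ for some $\nu\geq2$. Then $\Check(M)$ is $\mathsf{P}$-hard. In particular, identity checking is $\mathsf{P}$-complete in the bicyclic monoid, and in $\plac_n$ and $\UT_n$ for every $n\geq2$.
\end{theorem}

\begin{proof}
Take a monotone circuit $\Psi$ and an assignment to its inputs. From $\cC(\Psi)$, delete the pairs belonging to false inputs, and replace every remaining $E_j$ by $\emptyset$. By Lemma~\ref{lemma:circuits}, the resulting configuration has depth $\infty$ if the output is true, and depth $0$ otherwise.

Compute the identity of Theorem~\ref{theorem:depth} for this configuration and $\nu$. If the output is true, it holds in $\plac_\nu$, and hence in $M$. If the output is false, it fails in $\UT_2$, and hence in $M$, by Theorem~\ref{theorem:sandwich}. This is a logarithmic-space reduction. The last statement follows from Theorem~\ref{theorem:sandwich} and Proposition~\ref{prop:upper_bounds}.
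\end{proof}

Next we bound the degree of the running time from below. We split the variables of a formula into groups, as P\u{a}tra\c{s}cu and Williams do in \cite{PW}.

\begin{theorem} \label{theorem:seth}
Assume SETH, and let $n\geq3$ and $\epsilon>0$. Then neither $\Check(\plac_n)$ nor $\Check(\UT_n)$ can be solved in time $O(L^{n-1-\epsilon})$.
\end{theorem}

\begin{proof}
We may assume that $\epsilon<1$. Put $k=n-1$, and take a formula in conjunctive normal form with $v$ variables, size $s$ and no empty clause. Split the variables into $k$ groups of at most $\lceil v/k\rceil$ each. Form a hypergraph $H$ whose vertices are the assignments to single groups. It has one edge for each group, consisting of all assignments to that group, and one edge for each clause, consisting of the assignments that satisfy that clause. Then $\tr(H)\leq k$ if and only if the formula is satisfiable.

By Example~\ref{example:depth} and Theorem~\ref{theorem:depth} with $\nu=n$, we obtain an identity that fails in $\plac_n$, and in $\UT_n$, exactly when the formula is satisfiable. Its length, and the time needed to write it out, are at most $2^{v/k}s^{O(1)}$. An algorithm as in the statement would thus decide satisfiability in time $2^{(1-\epsilon/k)v}s^{O(1)}$.
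\end{proof}

Together with Proposition~\ref{prop:upper_bounds}, this determines the degree for $\UT_n$ up to an additive constant independent of $n$, assuming SETH.

\subsection{The rank as part of the input}

\begin{theorem} \label{theorem:variable_rank}
For each of the sequences $(\plac_n)$ and $(\UT_n)$, the uniform identity checking problem is
\begin{enumerate}[(i)]
\item $\mathsf{coNP}$-complete, even for identities in two variables;
\item $\mathsf{coW[2]}$-hard with parameter $n$, even for identities in two variables;
\item $\mathsf{coW[P]}$-complete with parameter $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are in Proposition~\ref{prop:upper_bounds}. Given a hypergraph $H$ and $k\geq1$, the identity of Theorem~\ref{theorem:two_variables} fails for $n=3k+1$ if and only if $\tr(H)\leq k$. This proves (i) and (ii).

For (iii), take a monotone circuit $\Phi$ and $k\geq1$. Let $\Psi$ be obtained from $\Phi$ by exchanging the two kinds of gate. By De Morgan's laws and Lemma~\ref{lemma:circuits}, the depth of $\cC(\Psi)$ is the least number of ones in an assignment accepted by $\Phi$. The identity of Theorem~\ref{theorem:depth} for $\cC(\Psi)$ and $\nu=k+1$ fails for $n=k+1$ if and only if this number is at most $k$.
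\end{proof}

\begin{remark}
The table in the arXiv version of \cite[Theorem~1.2]{JT} lists a bound of order $2^{n-1}L^2$ for checking two-variable identities in $\UT_n$. By part (ii), no algorithm attains a bound of this form for all $n$, unless $\mathsf{FPT}=\mathsf{W[2]}$.
\end{remark}

Every non-trivial balanced identity holds in $\plac_1$ and fails in some $\plac_n$ \cite{CKKMO}, so there is a greatest rank in which it holds. For the identity of Theorem~\ref{theorem:two_variables}, this rank is $3\tr(H)$. Approximating $\tr(H)$ within any constant factor is $\mathsf{NP}$-hard (see \cite{DS}), and we obtain the following:

\begin{corollary}
Given a non-trivial balanced identity in two variables, it is $\mathsf{NP}$-hard to approximate, within any constant factor, the greatest $n$ such that $\plac_n$ satisfies it.
\end{corollary}

Table~\ref{table:complexity} compares our results with what follows from the known characterisations for plactic-like monoids \cite{AR,CJKM,CMRhypo,CMRsylv}.

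\begin{table}[ht]
\caption{The complexity of identity checking in ranks $n\geq2$.}
\label{table:complexity}
\small
\begin{tabular}{l|ccc}
\toprule
& \textbf{Fixed rank} & & \textbf{Rank in} \\
\textbf{Monoids} & \textbf{and variables} & \textbf{Fixed rank} & \textbf{the input} \\
\midrule
stalactic, taiga & in $\mathsf{L}$ & in $\mathsf{L}$ & in $\mathsf{L}$ \\
their meets and joins & in $\mathsf{L}$ & in $\mathsf{L}$ & in $\mathsf{L}$ \\
hypoplactic, sylvester, Baxter & in $\mathsf{L}$ & in $\mathsf{L}$ & in $\mathsf{L}$ \\
$\UT_n$ & in $\mathsf{L}$ & $\mathsf{P}$-complete & $\mathsf{coNP}$-complete \\
$\plac_n$ & in $\mathsf{L}$ & $\mathsf{P}$-complete & $\mathsf{coNP}$-complete \\
\bottomrule
\end{tabular}
\end{table}

We have not determined the least degree of a polynomial-time algorithm for $\Check(\plac_n)$. Under SETH it lies between $n-1$ and $\lfloor n^2/4\rfloor+O(1)$, and we do not know whether it grows linearly with $n$.

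\end{document}
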